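\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Fext}{\mathcal F_{\mathrm{Ext}}(\Ha)}
\newcommand{\Ffin}{\mathcal F_{\mathrm{fin}}(S)}
\newcommand{\Falg}{\mathcal F_{\mathrm{alg}}(S)}
\newcommand{\muG}{\mu_{\mathrm G}}
\newcommand{\LG}{(L^2_{\mathrm G})}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\wom}[1]{{:}\,\om^{\ot #1}{:}_{\mathrm G}}
\newcommand{\finis}{\quad$\blacksquare$\vspace{2mm}}
\renewcommand{\kappa}{\varkappa}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
\LARGE\bf Gamma Field Operators\\[2mm] via Loops and Chains
\end{center}
\begin{center}
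Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\setcounter{section}{-1}

\begin{center}\bf Abstract\end{center}
\noindent{\small
Kondratiev and Lytvynov proved that the Gamma-Wick powers define a unitary $I$
from the extended Fock space $\Fext$ onto the $L^2$-space of Gamma white noise,
and that $I$ turns the Gamma field operator $a(\xi)$ into multiplication by
$\la\cdot,\xi\ra$. We give a short proof of this theorem. The vector
$a(\xi_n)\cdots a(\xi_1)\Omega$ is written as a sum over the ways of arranging
$n$ points into loops and chains. Adding a point to such an arrangement produces
the five terms of the field operator. Cutting a permutation into two such
arrangements produces the scalar product of $\Fext$. Since the Gamma moments are
sums over permutations, these two observations yield the isometry and the
intertwining relation together. Essential selfadjointness and commutativity of
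the field operators come out as consequences.}

\tableofcontents

\section{Introduction}

Multiple stochastic integrals do not exhaust the $L^2$-space of the Gamma
process. The orthogonal polynomials of the process nevertheless give this space
a Fock type structure, which was found by Kondratiev, da Silva, Streit, and Us
\cite{KSSU}. Kondratiev and Lytvynov \cite{KL} introduced, in the resulting
extended Fock space $\Fext$, the operators
\[
a(\xi)=a^+(\xi)+2a^0(\xi)+\la\xi\ra\operatorname{id}+a_1^-(\xi)+a_2^-(\xi).
\]
Their main result (Theorem~1 in the arXiv version) says that the Gamma-Wick
powers define a unitary $I$ from $\Fext$ onto the Gamma space
$\LG=L^2(S',d\muG)$, and that $I$ carries the closure of $a(\xi)$ into
multiplication by $\la\cdot,\xi\ra$. Our aim is to prove this theorem, in the same
generality, by elementary means.

The proof in \cite{KL} starts with the operators. It finds the adjoint of
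$a^+(\xi)$, obtains analytic vectors from norm estimates, checks commutation
relations, and applies the projection spectral theorem. The spectral measure is
then identified through the Jacobi matrix of the Laguerre polynomials. The same
scheme is used in \cite{L1} for all noises of Meixner's type. A second approach
\cite{L2,BLM} covers a wide class of L\'evy processes and passes through the
Poisson chaos and the Nualart--Schoutens decomposition. The generating function
of \cite{KSSU} leads quickly to the isometry, but the recurrence formula, the
action of $a(\xi)$, and its closure then require separate arguments. For the
description of these operators by commutation relations, see \cite{Sn,FJW}. The
proof below uses no norm estimates, commutators, eigenvector expansions,
stochastic integrals, or facts about Laguerre polynomials.

The argument runs as follows. Sect.~1 contains the definitions. In Sect.~2, we
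attach test functions $\xi_i$ to the points of a finite set $A$ and define a
vector $T_A\in\Fext$ as a sum over the arrangements of these points into loops and
chains. Two bijections show that
\[
a(\xi_b)T_A=T_{A\cup\{b\}},\qquad (T_A,T_B)_{\Fext}=Z_{A\cup B},
\]
where $Z_A$ is a sum over the permutations of $A$. In Sect.~3, we note that $Z_A$
is the Gamma expectation of $\prod_{i\in A}\la\om,\xi_i\ra$. Hence
\[
T_A\mapsto\prod_{i\in A}\la\cdot,\xi_i\ra
\]
is an isometry which carries $a(\xi)$ into multiplication by $\la\cdot,\xi\ra$.
This is the operator $I$. A single density lemma shows both that $I$ is onto and
that $a(\xi)$ is essentially selfadjoint.

The combinatorial objects are classical. Our diagrams are the Laguerre
configurations of Foata and Strehl \cite{FS}, also known as Laguerre digraphs
\cite{DDPS}. Building a permutation one point at a time, so that the Jacobi
coefficients of the Laguerre polynomials count the choices, is the method of
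Laguerre histories \cite{FV,Bi}; see also \cite{Deb}. Lemma~1 is a version of this
construction in which the points carry test functions, and in one variable
Lemma~2 reduces to the Stieltjes--Rogers addition formula for the Gamma moments,
cf.\ \cite{Fl}. The closest operator result is Anshelevich's expansion of products
of field operators over partitions with open blocks \cite{An}. The insertion of a
point into a loop is already used in \cite{KL} to find the adjoint of $a^+(\xi)$.
Lemma~3 is well known, see e.g.\ \cite{DS}. The density argument of Lemma~4 and the
construction of a unitary by matching moments are standard, cf.\
\cite[Sect.~3]{L2}. What we add is the observation that the field operator and the
scalar product of \cite{KL} are exactly the operations of adding a point to a
diagram and of gluing two diagrams, and that this suffices to prove the theorem.

\section{Extended Fock space and Gamma field operators}

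We keep the setting of \cite[Sect.~1]{KL}. Thus $\sigma$ is a regular, non-atomic,
$\sigma$-finite Borel measure on $\R^d$, and one of the Hilbert spaces of the
Schwartz scale is assumed to embed continuously into $\Ha=L^2(\R^d,d\sigma)$,
which makes $\sigma$ tempered. Let $S\subset\Ha\subset S'$ be the rigging by the
Schwartz test space on $\operatorname{supp}\sigma$ and its dual. Only the
following standard properties will be used. The space $S$ is a real nuclear
Fr\'echet space of bounded integrable functions. The pointwise product and the
integral $\la\xi\ra=\int\xi\,d\sigma$ are continuous on $S$. The Borel
$\sigma$-algebra of $S'$ is generated by the functions $\la\cdot,\xi\ra$,
$\xi\in S$.

The Gamma measure $\muG$ is the probability measure on $S'$ with
\begin{equation}\label{laplace}
\int_{S'}e^{\la\om,\vp\ra}\,d\muG(\om)=\exp\big[-\la\log(1-\vp)\ra\big],
\qquad \vp\in S,\ \vp<1.
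\end{equation}
We write $\LG$ for the complex space $L^2(S',d\muG)$.

Let $\Ffin$ be the topological direct sum of the completed symmetric tensor powers
$S_\C^{\ho n}$, $n\ge0$, and let $\Omega=(1,0,0,\dots)$. The order of
$f=(f^{(n)})\in\Ffin$ is the largest $n$ with $f^{(n)}\ne0$. Let $\Falg$ be the
complex linear span of the products $\vp_1\ho\cdots\ho\vp_n$, $\vp_i\in S$,
$n\ge0$, where the empty product is $\Omega$. By polarization, $\Falg$ is also
spanned by the powers $\vp^{\ot n}$. Each $f\in\Ffin$ is the limit in $\Ffin$ of a
sequence from $\Falg$.

As in \cite{KL}, the cycles of a permutation, including its fixed points, will be
called loops. A collection of loops covering $n$ points is thus an element $\tau$
of the symmetric group $\Sym_n$. We write $\kappa\in\tau$ if $\kappa$ is a loop of
$\tau$, and $|\tau|$ for the number of loops. For a function $u$ of $n$ variables,
$u_\tau$ is the function of $|\tau|$ variables obtained by identifying the
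variables within each loop. The extended Fock space $\Fext$ is the completion of
$\Ffin$ in the continuous scalar product
\[
(f,g)=\sum_{n\ge0}n!\sum_{\tau\in\Sym_n}
\int\big(\overline{f^{(n)}}g^{(n)}\big)_\tau\,d\sigma^{|\tau|}.
\]
For $\Phi=\vp_1\ho\cdots\ho\vp_k$ and $\Psi=\psi_1\ho\cdots\ho\psi_k$ with
$\vp_i,\psi_i\in S$, this reads
\begin{equation}\label{scalar}
(\Phi,\Psi)=\sum_{\rho,\tau\in\Sym_k}\ \prod_{\kappa\in\tau}
\Big\la\prod_{i\in\kappa}\vp_i\psi_{\rho(i)}\Big\ra .
\end{equation}
Indeed, both sides are symmetric and multilinear in the $\vp_i$, as well as in the
$\psi_i$, and they agree for $\Phi=\vp^{\ot k}$, $\Psi=\psi^{\ot k}$.

For $\xi\in S$, the Gamma field operator $a(\xi)$ is the continuous linear operator
on $\Ffin$ determined by
\begin{align}
a(\xi)\vp^{\ot n}={}&\xi\ho\vp^{\ot n}+2n(\xi\vp)\ho\vp^{\ot(n-1)}
+\la\xi\ra\vp^{\ot n}\notag\\
&+n\la\xi\vp\ra\vp^{\ot(n-1)}+n(n-1)(\xi\vp^2)\ho\vp^{\ot(n-2)}.\label{field}
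\end{align}
The five terms are those displayed in the Introduction, in the same order. Let
$\Phi_i$, resp.\ $\Phi_{ij}$, be the product $\Phi$ with the factor $\vp_i$, resp.\
the factors $\vp_i$ and $\vp_j$, omitted. Polarizing \eqref{field}, we get
\begin{align}
a(\xi)\Phi={}&\xi\ho\Phi+2\sum_i(\xi\vp_i)\ho\Phi_i+\la\xi\ra\Phi\notag\\
&+\sum_i\la\xi\vp_i\ra\Phi_i+\sum_{i\ne j}(\xi\vp_i\vp_j)\ho\Phi_{ij},
\label{five}
\end{align}
where the last sum runs over ordered pairs.

Finally, the Gamma-Wick powers $W_n=\wom n\in S'^{\,\ho n}$ of $\om\in S'$ are
defined by $W_0=1$, $W_1=\om-1$, and
\begin{multline*}
W_{n+1}=\Big(W_n(x_1,\dots,x_n)\big[\om(x_{n+1})-1-2n\,\delta(x_{n+1}-x_n)\big]\\
-n\,W_{n-1}(x_1,\dots,x_{n-1})\,\delta(x_{n+1}-x_n)
\big[1+(n-1)\delta(x_n-x_{n-1})\big]\Big)^{\sim},
\end{multline*}
where $\sim$ stands for symmetrization. This formula means that, for $\xi\in S$,
\begin{align*}
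\la W_{n+1},\xi^{\ot(n+1)}\ra={}&\la\om,\xi\ra\la W_n,\xi^{\ot n}\ra
-\big\la W_n,\ \la\xi\ra\xi^{\ot n}+2n\,\xi^2\ho\xi^{\ot(n-1)}\big\ra\\
&-\big\la W_{n-1},\ n\la\xi^2\ra\xi^{\ot(n-1)}
+n(n-1)\,\xi^3\ho\xi^{\ot(n-2)}\big\ra .
\end{align*}
The right hand side is a continuous homogeneous polynomial in $\xi$. By the kernel
theorem, it defines $W_{n+1}$ for every $\om\in S'$. Put
\begin{equation}\label{wick}
(Wf)(\om)=\sum_{n\ge0}\la\wom n,f^{(n)}\ra,\qquad f\in\Ffin .
\end{equation}
In view of \eqref{field}, the recurrence says precisely that
\begin{equation}\label{rec}
W\Omega=1,\qquad W\big(a(\xi)\xi^{\ot n}\big)=\la\cdot,\xi\ra\,W\xi^{\ot n},
\quad n\ge0 .
\end{equation}

\section{Diagrams of loops and chains}

This section contains the two bijections on which the proof rests.

Let $A$ be a finite set. To each point $i\in A$ attach a function $\xi_i\in S$,
repetitions being allowed. For a nonempty $C\subset A$, put
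$\xi_C=\prod_{i\in C}\xi_i\in S$.

A {\it diagram\/} on $A$ is a set of arrows $i\to j$ between points of $A$, with
$i=j$ allowed, such that at most one arrow leaves and at most one arrow enters each
point. Every connected component of a diagram is either a {\it loop\/}
$i_1\to\dots\to i_m\to i_1$ or a {\it chain\/} $i_1\to\dots\to i_m$, where $m\ge1$.
An isolated point is a chain, of which it is both the first and the last point.
The diagrams without chains are the permutations of $A$.

We let a loop contribute an integral and a chain contribute a particle. That is,
the weight of a diagram $D$ with chains $\gamma_1,\dots,\gamma_k$ is
\[
w(D)=\Big(\prod_{\kappa\text{ a loop of }D}\la\xi_\kappa\ra\Big)\,
\xi_{\gamma_1}\ho\cdots\ho\xi_{\gamma_k}\in\Falg .
\]
Define
\[
T_A=\sum_{D\text{ a diagram on }A}w(D),\qquad
Z_A=\sum_{\pi\text{ a permutation of }A}\ \prod_{\kappa\in\pi}\la\xi_\kappa\ra .
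\]
For example, $T_\varnothing=\Omega$, $T_{\{1\}}=\xi_1+\la\xi_1\ra\Omega$, and the
seven diagrams on two points give
\[
T_{\{1,2\}}=\xi_1\ho\xi_2+2\xi_1\xi_2+\la\xi_1\ra\xi_2+\la\xi_2\ra\xi_1
+\big(\la\xi_1\ra\la\xi_2\ra+\la\xi_1\xi_2\ra\big)\Omega .
\]

\begin{lem}\label{add}
If $b\notin A$ and $\xi_b\in S$, then $a(\xi_b)T_A=T_{A\cup\{b\}}$.
\end{lem}

\noindent{\it Proof}. Deleting $b$ and its arrows from a diagram on $A\cup\{b\}$
leaves a diagram $D$ on $A$. Fix $D$, with chains $\gamma_1,\dots,\gamma_k$, and
consider the ways to put $b$ back. An arrow from $A$ to $b$ must start at the last
point of a chain, and an arrow from $b$ to $A$ must end at the first point of a
chain. Write $\xi=\xi_b$, $\vp_i=\xi_{\gamma_i}$, and
$\Phi=\vp_1\ho\cdots\ho\vp_k$. The following table lists all the possibilities,
together with the expression that replaces $\Phi$ in the weight.
\[
\begin{array}{l@{\qquad}l}
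b\text{ is isolated}&\xi\ho\Phi\\[2pt]
\text{either }\gamma_i\to b\text{ or }b\to\gamma_i&(\xi\vp_i)\ho\Phi_i
\text{ in each case}\\[2pt]
b\to b&\la\xi\ra\Phi\\[2pt]
\gamma_i\to b\to\gamma_i&\la\xi\vp_i\ra\Phi_i\\[2pt]
\gamma_i\to b\to\gamma_j,\ i\ne j&(\xi\vp_i\vp_j)\ho\Phi_{ij}
\end{array}
\]
These are the five terms of \eqref{five}. Hence the diagrams obtained from $D$ have
total weight $a(\xi_b)w(D)$. Now sum over $D$.\finis

\begin{lem}\label{cut}
If $A$ and $B$ are disjoint, then $(T_A,T_B)=Z_{A\cup B}$.
\end{lem}

\noindent{\it Proof}. In a permutation $\pi$ of $A\cup B$, erase all arrows between
$A$ and $B$. There remain a diagram $D$ on $A$ and a diagram $E$ on $B$. It is enough
to show that the permutations giving a fixed pair $D,E$ contribute $(w(D),w(E))$ to
$Z_{A\cup B}$.

To recover $\pi$, one has to match the last points of the chains of $D$ with the
first points of the chains of $E$, and the last points of the chains of $E$ with the
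first points of the chains of $D$. Any two such matchings give a permutation. If $D$
and $E$ have different numbers of chains, there are no matchings, and $w(D)$ is
orthogonal to $w(E)$.

Otherwise, let the chains of $D$ be $\gamma_1,\dots,\gamma_k$ and those of $E$ be
$\gamma'_1,\dots,\gamma'_k$. The pairs of matchings correspond bijectively to the
pairs $\rho,\tau\in\Sym_k$ by the rule
\[
\gamma_i\to\gamma'_{\rho(i)}\to\gamma_{\tau(i)},\qquad i=1,\dots,k.
\]
Besides the loops of $D$ and $E$, the permutation $\pi$ then has one loop for each
$\kappa\in\tau$. This loop contributes the factor
$\big\la\prod_{i\in\kappa}\xi_{\gamma_i}\xi_{\gamma'_{\rho(i)}}\big\ra$. By
\eqref{scalar}, the sum over $\rho$ and $\tau$ is $(w(D),w(E))$.\finis

\noindent{\it Remark\/} 1. The diagrams account for the constants in the
definitions. The coefficient $2$ of the neutral operator counts the ends of a chain,
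and the operator $a_2^-(\xi)$ joins two chains. The weight $n!$ and the sum over
loops in the scalar product come from the two matchings.

\section{Gamma moments and the Fourier transform}

We now pass to the Gamma space. Put $M_A(\om)=\prod_{i\in A}\la\om,\xi_i\ra$, with
$M_\varnothing=1$, and let $\Pe$ be the complex linear span of all such monomials.
Since each $\eta\in S$ is bounded, \eqref{laplace} shows that
$e^{\varepsilon|\la\cdot,\eta\ra|}$ is integrable for small $\varepsilon>0$. In
particular, the elements of $\Pe$ have finite moments of all orders.

\begin{lem}\label{moments}
We have $\int_{S'}M_A\,d\muG=Z_A$.
\end{lem}

\noindent{\it Proof}. Take $\vp=\sum_{i\in A}t_i\xi_i$ in \eqref{laplace}, with small
real $t_i$, and compare the Taylor coefficients of $\prod_{i\in A}t_i$. On the left,
we get $\int M_A\,d\muG$. The exponent on the right is $\sum_{m\ge1}\la\vp^m\ra/m$.
For a nonempty $C\subset A$, it contains $\prod_{i\in C}t_i$ with the coefficient
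$(|C|-1)!\,\la\xi_C\ra$. So the right hand side gives the sum of
$\prod_C(|C|-1)!\,\la\xi_C\ra$ over all partitions of $A$ into blocks $C$. This equals
$Z_A$, because a block $C$ can be arranged into a loop in $(|C|-1)!$ ways.\finis

\begin{thm}[Kondratiev and Lytvynov]\label{main}
The mapping \eqref{wick} extends from $\Ffin$ to a unitary operator
\[
I\colon\Fext\to\LG .
\]
For every $\xi\in S$, the operator $a(\xi)$ is essentially selfadjoint on $\Ffin$,
and its closure $a^\sim(\xi)$ satisfies
\[
Ia^\sim(\xi)I^{-1}=X_\xi,
\]
where $X_\xi$ is the operator of multiplication by $\la\cdot,\xi\ra$ on its maximal
domain. In particular, the resolutions of the identity of the operators
$a^\sim(\xi)$ commute.
\end{thm}

\noindent{\it Proof of Theorem\/} 1. The analytic part of the proof is the following
lemma.

\begin{lem}\label{dense}
For every $\xi\in S$, the set $(X_\xi+i)\Pe$ is dense in $\LG$.
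\end{lem}

Indeed, let $h\in\LG$ be orthogonal to this set, and put
$g=\bar h\,(\la\cdot,\xi\ra+i)$. Fix $\eta\in S$. By H\"older's inequality with
exponents $2,4,4$, the function $g\,e^{\varepsilon|\la\cdot,\eta\ra|}$ is integrable
for small $\varepsilon>0$. Therefore
\[
z\mapsto\int_{S'}g(\om)\,e^{z\la\om,\eta\ra}\,d\muG(\om)
\]
is holomorphic in the strip $|\operatorname{Re}z|<\varepsilon$. All its derivatives
$\int g\,\la\cdot,\eta\ra^n\,d\muG$ at zero vanish, so it vanishes at $z=i$. As $\eta$
is arbitrary, the finite complex measure $g\,d\muG$ has zero Fourier transform. Thus
$g=0$ a.e., whence $h=0$. This proves the lemma.\vspace{2mm}

{\it The unitary}. A diagram on $A$ with at least one arrow has fewer than $|A|$
chains. So $T_A$ is the symmetric tensor product of the $\xi_i$, $i\in A$, plus terms
of lower order. By induction on the order, the vectors $T_A$, for all finite families
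$(\xi_i)_{i\in A}$, span $\Falg$. Any two families can be indexed by disjoint sets $A$
and $B$, and then Lemmas~\ref{cut} and~\ref{moments} give
\[
(T_A,T_B)=Z_{A\cup B}=\int_{S'}M_AM_B\,d\muG .
\]
Hence $IT_A=M_A$ defines a linear isometry of $\Falg$ onto $\Pe\subset\LG$. The first
space is dense in $\Fext$. The second is dense in $\LG$ by Lemma~\ref{dense} with
$\xi=0$. So $I$ extends to a unitary operator. By Lemma~\ref{add},
\begin{equation}\label{inter}
I\Omega=1,\qquad Ia(\xi)f=\la\cdot,\xi\ra\,If,\quad f\in\Falg .
\end{equation}

{\it The Wick powers}. We have $I\Omega=W\Omega$. Suppose that $I$ and $W$ agree on
the elements of $\Falg$ of order at most $n$. The vector
$r=a(\xi)\xi^{\ot n}-\xi^{\ot(n+1)}$ is such an element. By \eqref{inter} and
\eqref{rec},
\[
I\xi^{\ot(n+1)}=\la\cdot,\xi\ra\,I\xi^{\ot n}-Ir
=\la\cdot,\xi\ra\,W\xi^{\ot n}-Wr=W\xi^{\ot(n+1)} .
\]
By polarization and induction, $I=W$ on $\Falg$. Now let $f\in\Ffin$, and choose
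$f_m\in\Falg$ converging to $f$ in $\Ffin$. Then $If_m\to If$ in $\LG$, while
$Wf_m\to Wf$ at every point of $S'$. Hence $If=Wf$ a.e.\vspace{2mm}

{\it The closures}. The operator $X_\xi$ is selfadjoint, and $\|(X_\xi+i)F\|$ is the
graph norm of $F$. So Lemma~\ref{dense} says that $\Pe$ is a core for $X_\xi$. By
\eqref{inter}, the selfadjoint operator $I^{-1}X_\xi I$ is then the closure of the
restriction of $a(\xi)$ to $\Falg$. With $f$ and $f_m$ as above, we have $f_m\to f$
and $a(\xi)f_m\to a(\xi)f$ in $\Ffin$, and hence in $\Fext$. Thus $a(\xi)$ has the same
closure on $\Ffin$ as on $\Falg$, that is, $a^\sim(\xi)=I^{-1}X_\xi I$. The last
assertion follows, since the spectral projections of every $X_\xi$ are
multiplications by indicator functions.\finis

\noindent{\it Remark\/} 2. The proof did not presuppose that the operators $a(\xi)$
are Hermitian or that they commute. Both facts, as well as essential
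selfadjointness, are established in \cite{KL} before the theorem and are needed for
its proof there. Here they are inherited from the multiplication operators.

\end{document}
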